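\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\title[Nonexistence of exceptional bundles of small slope]
{Nonexistence of exceptional bundles of small slope on Fano threefolds of Picard rank one}
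\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there is an absolute constant $C$ such that every exceptional bundle of rank $r$ and degree $d\neq 0$ on a Fano threefold of Picard rank one satisfies $r\leq C|d|$. The bound given by Riemann--Roch is quadratic in $d$. We also determine when the quadratic bound is attained, apart from $|d|\in\{1,2\}$ on two of the seventeen families.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Theorem}
Recall that a vector bundle $E$ is \emph{exceptional} if it is simple and $\Ext^{i}(E,E)=0$ for $i>0$. A basic question about a Fano variety is which ranks and degrees occur for such bundles. On $\PP^{2}$ it was answered by Dr\'ezet and Le Potier \cite{DLP85}. On Fano threefolds, mutations \cite{GR87} and Mukai bundles \cite{BKM24} supply many examples, and the members of full exceptional collections are studied in \cite{Pol11, Gou22, NVdB24}. It is harder to constrain an exceptional bundle that is not assumed to belong to any collection.

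Let $Y$ be a smooth complex Fano threefold with $\Pic(Y)=\mathbb{Z}H$, where $H$ is ample. Define positive integers $\iota$ and $n$ by
\[
-K_{Y}=\iota H,\qquad 2n=\iota H^{3}.
\]
A bundle has \emph{degree} $d$ if its first Chern class is $dH$. The rank of an exceptional bundle of degree $d$ divides $nd^{2}+1$ (see \cite{Kul90} and Lemma \ref{spherical}). For $Y=\PP^{3}$, where $(n,\iota)=(2,4)$, Liu \cite{Liu23} proved that the largest divisor $2d^{2}+1$ does not occur when $|d|\geq 4$, and also excluded rank $27$ in degree $11$. We treat all seventeen families of Fano threefolds of Picard rank one, and we lower the bound on the rank from quadratic to linear.

\begin{theorem}[Theorem \ref{main}]\label{mainintro}
There is a constant $C$ such that no Fano threefold of Picard rank one carries an exceptional bundle of degree $d\neq 0$ and rank $r>C|d|$.
\end{theorem}

Equivalently, the slope of an exceptional bundle that is not a line bundle has distance at least $1/C$ from $\mathbb{Z}$. In particular, for every $s\geq 1$ the rank $(nd^{2}+1)/s$ is excluded as soon as $|d|\geq Cs$. The main theorem of \cite{Liu23} concerns $s=1$. The linear order of growth is optimal, and the statement fails in Picard rank two (Remark \ref{optimal}).

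For $s=1$ we find the exact range. The case $Y=\PP^{3}$ of the next theorem is the main theorem of \cite{Liu23}, for which we obtain a short proof.

\begin{theorem}[Theorem \ref{maxrank}]\label{maxrankintro}
Let $d\neq 0$, and assume that $n\geq 2$ or $|d|\geq 3$. Then $Y$ carries an exceptional bundle of rank $nd^{2}+1$ and degree $d$ if and only if $|d|<\iota$.
\end{theorem}

We have $n=1$ only for sextic double solids and double Veronese cones, and on these we leave $|d|\in\{1,2\}$ aside. We do not determine the best constant $C$, nor do we classify the exceptional bundles on $Y$.

\subsection{Outline of the paper}
As in \cite{Zub90, Pol11, Liu23}, we restrict to an anticanonical $K3$ surface $X$ of Picard rank one. One such surface suffices, so we need no pencil. Section \ref{sec:coh} bounds the cohomology of spherical bundles on $X$, and Section \ref{sec:van} deduces vanishing theorems on $Y$ from $\Ext^{2}(E,E)=0$.

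Suppose that $E$ is exceptional of slope about $1/(nm)$, with $m$ large. We estimate $h^{1}(E(k))$ in two ways, for $k$ a fixed multiple of $m$. The structure of the evaluation map on $X$ (Section \ref{sec:X}) shows that $h^{1}(E(k))$ has order at least $rm$. On the other hand, the vanishing of $\Ext^{2}(E,E)$ forces the coefficients of any syzygy among the sections of $E$ to act almost trivially on $\bigoplus_{k}\HH^{1}(E(k))$. One syzygy reduces the estimate to a complete intersection curve, and further syzygies along that curve give $h^{1}(E(k))=O(r\log m)$. This bounds $m$ (Section \ref{sec:main}).

Theorem \ref{maxrankintro} is proved in Section \ref{sec:max}, which is independent of Sections \ref{sec:X} and \ref{sec:main}.

\section{Preliminaries}

Our reference for Fano threefolds is \cite{IP99}. The pair $(n,\iota)$ takes finitely many values, and $|-K_{Y}|$ contains a smooth $K3$ surface $X$, on which $H^{2}=2n$. We write $G(k)=G\otimes\cO(kH)$.

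\begin{lemma}\label{deform}
If $Y$ carries an exceptional bundle of rank $r$ and degree $d$, then so does a deformation $Y'$ of $Y$ which has a smooth anticanonical surface $X'$ with $\Pic(X')=\mathbb{Z}H$.
\end{lemma}

\begin{proof}
By the main theorem of \cite{Bea04}, the forgetful map from the stack of pairs $(Y,X)$ to the stack of primitively polarized $K3$ surfaces $(X,H)$ is smooth. So a very general small deformation $(Y',X')$ has $\Pic(X')=\mathbb{Z}H$. An exceptional bundle $E$ extends to small deformations because $\Ext^{2}(E,E)=0$, and it stays exceptional by semicontinuity.
\end{proof}

When proving nonexistence we may therefore assume that $\Pic(X)=\mathbb{Z}H$, and we do so from now on. By Kodaira vanishing, line bundles on $Y$ and on $X$ have no intermediate cohomology. We have $h^{0}(\cO_{X}(k))=nk^{2}+2$ for $k\geq 1$, and $\cO_{X}(1)$ is globally generated \cite{SD74}. It follows that $h^{0}(\cO_{Y}(1))\geq 3$ and that $\cO_{Y}(\iota)$ is globally generated. For a bundle $E$ on $Y$, the restriction sequence gives
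\begin{equation}\label{restrict}
h^{1}(E)\leq h^{1}(E(-\iota))+h^{1}(E|_{X}),\qquad
h^{0}(E)\geq h^{0}(E|_{X})-h^{1}(E(-\iota)).
\end{equation}

Degrees of sheaves on $X$ are defined as on $Y$, and the slope is $\mu=\deg/\rk$. Stability means slope stability unless stated otherwise.

\begin{definition}
An object $G\in\mathcal{D}^{b}(X)$ is \emph{rigid} if $\Ext^{1}(G,G)=0$. A \emph{spherical bundle} is a stable rigid vector bundle on $X$.
\end{definition}

If a sheaf $G$ on $X$ has rank $r$ and degree $d$, and $s=\chi(G)-r$, then Riemann--Roch reads
\begin{equation}\label{RR}
\chi(G(k))=r+s+2ndk+nrk^{2},\qquad \chi(G,G)=2(rs-nd^{2}).
\end{equation}
A simple sheaf has $\chi(G,G)=2-\dim\Ext^{1}(G,G)$. Thus $rs=nd^{2}+1$ if it is rigid, and $rs\leq nd^{2}$ otherwise. For $G$ stable, put $\theta(G)=1/r^{2}$ in the first case and $\theta(G)=0$ in the second. Then
\begin{equation}\label{bog}
\chi(G)\leq r\bigl(1+n\mu(G)^{2}+\theta(G)\bigr),
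\end{equation}
with equality if $G$ is rigid.

The next lemma goes back to \cite{Muk87, Kul90, Zub90}. See also \cite[Section 2]{Pol11} and \cite[Lemma 2.5]{Liu23}.

\begin{lemma}\label{spherical}
A simple rigid sheaf on $X$ is a spherical bundle, and it is determined by its Chern character. If $E$ is an exceptional bundle on $Y$ of rank $r$ and degree $d$, then $E|_{X}$ is spherical. In particular $E$ is stable and $r\mid nd^{2}+1$.
\end{lemma}

We use Mukai's Lemma in the following form.

\begin{lemma}[{\cite[Lemma 2.7]{HMS08}}]\label{Mukai}
Let $A\to G\to B$ be an exact triangle in $\mathcal{D}^{b}(X)$, where $B$ is a sheaf and $\Ext^{i}(A,B)=0$ for $i\leq 0$. If $G$ is rigid, then so are $A$ and $B$.
\end{lemma}

We record a standard consequence.

\begin{lemma}\label{rigid}
A rigid sheaf on $X$ has a filtration whose factors are spherical bundles of nonincreasing slopes. In particular it is locally free.
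\end{lemma}

\begin{proof}
By Lemma \ref{Mukai} its torsion subsheaf $T$ is rigid. Hence $2\dim\Hom(T,T)=\chi(T,T)\leq 0$ by \eqref{RR}, and $T=0$. By the same lemma, each Harder--Narasimhan factor $B$ for Gieseker stability is rigid, so $\chi(B,B)>0$. A Gieseker stable factor $A$ of $B$ has Chern character proportional to that of $B$. Thus $\chi(A,A)>0$, so $A$ is simple and rigid, and Lemma \ref{spherical} applies.
\end{proof}

Finally, by \cite{ST01} the spherical twist and its inverse,
\begin{equation}\label{twist}
\begin{aligned}
G&\longmapsto \mathrm{Cone}\bigl(\RHom(\cO_{X},G)\otimes\cO_{X}\to G\bigr),\\
G&\longmapsto \mathrm{Cone}\bigl(G\to\RHom(G,\cO_{X})^{*}\otimes\cO_{X}\bigr)[-1],
\end{aligned}
\end{equation}
are autoequivalences of $\mathcal{D}^{b}(X)$.

\section{Cohomology of spherical bundles}\label{sec:coh}

The cohomology of a given spherical bundle can be computed by wall-crossing \cite{Liu22}. We need bounds that are uniform in the bundle. We obtain them by applying Mukai's inequality \eqref{bog} to the factors of a filtration, in the spirit of the Brill--Noether bounds of \cite{Fey20}.

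\begin{lemma}\label{h1}
A spherical bundle $G$ of rank $r$ and slope $\mu$ satisfies $h^{1}(G)\leq r\min(|\mu|,2)$. In particular $h^{0}(G)\leq r(n\mu^{2}+4)$.
\end{lemma}

\begin{proof}
If $\mu=0$, then $G=\cO_{X}$. So by Serre duality we may assume $\mu>0$. Let $e=h^{1}(G)=\dim\Ext^{1}(G,\cO_{X})$, and form the universal extension
\[
0\longrightarrow \cO_{X}^{\oplus e}\longrightarrow \widetilde{G}\longrightarrow G\longrightarrow 0 .
\]
Then $\Hom(\widetilde{G},\cO_{X})=0$. Refine the Harder--Narasimhan filtration of $\widetilde{G}$ to one with torsion-free stable factors $G_{i}$, of ranks $r_{i}$ and slopes $\mu_{i}\in[0,\mu]$.

We claim that all $\mu_{i}$ are positive. Otherwise $\widetilde{G}$ has a nonzero torsion-free semistable quotient $B$ of slope $0$. The image $B_{0}$ of $\cO_{X}^{\oplus e}$ in $B$ is globally generated of degree at most $0$, hence trivial. The sheaf $B/B_{0}$ is a quotient of $G$ of degree $0$, hence has finite support. So $B=B_{0}$, which contradicts $\Hom(\widetilde{G},\cO_{X})=0$.

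We have $\sum r_{i}=r+e$, $\sum r_{i}\mu_{i}=r\mu$ and $\chi(\widetilde{G})\geq 2e+r(1+n\mu^{2})$. Applying \eqref{bog} to each $G_{i}$ gives
\begin{equation}\label{defect}
e\leq\sum_{i}r_{i}\bigl(\theta(G_{i})-n\mu_{i}(\mu-\mu_{i})\bigr).
\end{equation}
The degrees $d_{i}=r_{i}\mu_{i}$ are positive integers with sum $r\mu$, and \eqref{defect} implies
\[
e\leq \sum_{i} d_{i}\Bigl(\frac{1}{d_{i}}-(\mu-\mu_{i})\Bigr).
\]
Each bracket is at most $1$, so $e\leq r\mu$. Suppose $\mu>2$. A bracket can be positive only if $d_{i}\geq\mu_{i}>\mu-1$, so $e\leq r\mu/(\mu-1)\leq 2r$. The bound on $h^{0}$ now follows from \eqref{bog}.
\end{proof}

Much more is true when the slope is small.

\begin{lemma}\label{h1small}
Fix an integer $k\geq 0$. A spherical bundle $G$ of rank $r$ and slope $\varepsilon>0$ satisfies $h^{1}(G(-k))=O(r\varepsilon^{4})$, where the implied constant depends only on $n$ and $k$.
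\end{lemma}

\begin{proof}
By Lemma \ref{h1} we may assume that $\varepsilon$ is small. We first observe that
\begin{equation}\label{near}
\theta(B)\leq 4n^{2}y^{4}\quad\text{if $B$ is stable, $0<y<1$ and $\mu(B)\in\mathbb{Z}\pm y$.}
\end{equation}
Indeed, suppose $B$ is rigid of rank $\rho$. Then $\rho\geq 2$, and a twist of $B$ has degree $\pm\rho y$. So $\rho$ divides $n\rho^{2}y^{2}+1$, which gives $\rho/2\leq n\rho^{2}y^{2}$.

Let $e=h^{1}(G(-k))$. If $k=0$, then \eqref{defect} and \eqref{near} give $e\leq 4n^{2}\varepsilon^{4}(r+e)$, which suffices.

If $k\geq 1$, apply \eqref{defect} to $G^{*}(k)$, which has slope $\mu=k-\varepsilon$ and $h^{1}=e$. Put $y_{i}=k-\mu_{i}\geq\varepsilon$. Since $\sum r_{i}(y_{i}-\varepsilon)=e\mu\leq ek$, we obtain
\[
\frac{e}{2}\leq\sum_{i}r_{i}\Bigl(\theta(G_{i})-(y_{i}-\varepsilon)\bigl(\mu_{i}+\tfrac{1}{2k}\bigr)\Bigr).
\]
Let $L=2k^{2}+1$. If $y_{i}\geq L\varepsilon$, then
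\[
(y_{i}-\varepsilon)\bigl(\mu_{i}+\tfrac{1}{2k}\bigr)\geq y_{i}\bigl(1-\tfrac{1}{L}\bigr)\bigl(\mu_{i}+\tfrac{1}{2k}\bigr)\geq y_{i}\mu_{i}\geq \frac{1}{r_{i}^{2}},
\]
because $\mu_{i}\leq k$ and both $r_{i}y_{i}$ and $r_{i}\mu_{i}$ are positive integers. So these terms are not positive. Applying \eqref{near} to the other terms gives $e/2\leq 4n^{2}(L\varepsilon)^{4}(r+e)$.
\end{proof}

\section{Vanishing on the threefold}\label{sec:van}

Throughout this section $E$ is an exceptional bundle of rank $r$ on $Y$.

\begin{lemma}\label{ext2}
We have $\Ext^{2}(E,E(a))=0$ for all $a\geq 0$.
\end{lemma}

\begin{proof}
By Serre duality we must show that $\Ext^{1}(E,E(-b))=0$ for $b\geq\iota$, and this holds for $b=\iota$. Two independent sections of $\cO_{Y}(1)$ cut out a curve. If $I$ is its ideal sheaf, there is an exact sequence
\[
0\longrightarrow E(-b-1)\longrightarrow E(-b)^{\oplus 2}\longrightarrow E\otimes I(1-b)\longrightarrow 0 .
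\]
Since $E$ is stable, $\Hom(E,E\otimes I(1-b))=0$ for $b\geq 1$. The claim follows by induction on $b$.
\end{proof}

\begin{lemma}\label{section}
If $\HH^{0}(E)\neq 0$, then $\HH^{2}(E(a))=0$ for every $a\geq 0$ with $a+\iota>\mu(E)$.
\end{lemma}

\begin{proof}
Replacing $(E,a)$ by $(E(-b),a+b)$ for some $b\geq 0$, we may assume that $E$ has a section whose zero scheme $Z$ has dimension at most one. Write $\mu=\mu(E)\geq 0$, and consider
\[
0\longrightarrow N\longrightarrow E^{*}\longrightarrow I_{Z}\longrightarrow 0 .
\]
Suppose there is a nonzero map $N\to E^{*}(-a-\iota)$, with kernel $N'$ and with image $J$ of rank $\rho\geq 1$. Then $E^{*}/N'$ has rank $\rho+1$ and degree $\deg J$. Stability of $E^{*}$ gives
\[
-2\rho\mu\leq-(\rho+1)\mu\leq\deg J\leq-\rho(\mu+a+\iota),
\]
contrary to $a+\iota>\mu$. By Serre duality, $\HH^{3}(E\otimes N(a))=0$. Lemma \ref{ext2} then gives $\HH^{2}(E\otimes I_{Z}(a))=0$. Since $\dim Z\leq 1$, this group surjects onto $\HH^{2}(E(a))$.
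\end{proof}

\begin{proposition}\label{uniform}
If $\mu(E)>17$, then $\HH^{2}(E)=0$. Dually, if $\mu(E)<-17-\iota$, then $\HH^{1}(E)=0$.
\end{proposition}

\begin{proof}
Suppose the first assertion fails. Among the twists of $E$ and $E^{*}$ with nonzero $\HH^{2}$, choose $F$ of maximal slope $x>17$. This is possible by Serre vanishing. By duality, every twist of $F$ of slope less than $-x-\iota$ has $\HH^{1}=0$.

Let $a=\lceil x/2\rceil$ and $F'=F(-a)$. The slope $y$ of $F'$ satisfies $x/2-1<y\leq x/2$. Iterating \eqref{restrict} and using Lemma \ref{h1}, we get
\[
h^{1}(F'(-\iota))\leq 2r\Bigl(\frac{x+y}{\iota}+1\Bigr)\leq r(3x+2).
\]
On the other hand, $h^{0}(F'|_{X})\geq\chi(F'|_{X})>r(x/2-1)^{2}>r(3x+2)$. So $\HH^{0}(F')\neq 0$ by \eqref{restrict}. As $a\geq y$, Lemma \ref{section} gives $\HH^{2}(F)=0$, a contradiction.
\end{proof}

\section{Description on the anticanonical surface}\label{sec:X}

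We now study an exceptional bundle of small positive slope through its sections on $X$. The goal is Proposition \ref{product}, which says that a certain product map is almost injective.

\begin{notation}\label{setup}
In this section and the next, $E$ is an exceptional bundle on $Y$ of rank $r$ and degree $d>0$. Put
\[
s=\frac{nd^{2}+1}{r},\qquad m=\frac{d}{s},\qquad \varepsilon=\frac{d}{r}.
\]
Then $s$ is a positive integer, and
\begin{equation}\label{rm}
d=sm,\qquad r=nsm^{2}+\frac{1}{s},\qquad nm<\frac{1}{\varepsilon}\leq nm+1 .
\end{equation}
We assume that $m$ is sufficiently large in terms of $(n,\iota)$. All implied constants depend only on $(n,\iota)$. In particular they are independent of $s$. Finally, let
\[
S=E^{*}|_{X},\qquad V=\HH^{0}(X,S^{*}),\qquad W=\HH^{0}(Y,E).
\]
Since $E$ is stable of slope $\varepsilon<1$, restriction identifies $W$ with a subspace of $V$.
\end{notation}

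\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item Both $h^{1}(E)$ and $h^{1}(S)$ are $O(s/m^{2})$.
\item Both $\dim W$ and $\dim V$ are $r+s+O(s/m^{2})$, and $\dim V\geq r+s$.
\item For $k\geq 0$ we have $\HH^{2}(E(k))=\HH^{3}(E(k))=0$ and $h^{1}(E(k))\leq 2rk/\iota+O(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{uniform} and \eqref{restrict}, both $h^{1}(E)$ and $h^{1}(E(-\iota))$ are at most the sum of the numbers $h^{1}(S^{*}(-k))$ for $0\leq k\leq 18+\iota$. By Lemma \ref{h1small}, each of these is $O(r\varepsilon^{4})=O(s/m^{2})$. Since $h^{1}(S)=h^{1}(S^{*})$, this proves (1). We have $\dim V=r+s+h^{1}(S^{*})$ and $\dim V/W\leq h^{1}(E(-\iota))$, which proves (2).

In particular $W\neq 0$, so the vanishing of $\HH^{2}$ follows from Lemma \ref{section}. That of $\HH^{3}$ follows from stability. The last bound follows from Proposition \ref{uniform}, \eqref{restrict} and Lemma \ref{h1}.
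\end{proof}

\subsection{The evaluation map}
Define sheaves $P$ and $G$ on $X$ by the exact sequence
\begin{equation}\label{PG}
0\longrightarrow P\longrightarrow S\longrightarrow V^{*}\otimes\cO_{X}\longrightarrow G\longrightarrow 0 .
\end{equation}
More generally, for a subspace $V'\subset V$ let
\[
G_{V'}=\coker(S\to V'^{*}\otimes\cO_{X}).
\]
This is a quotient of $G$. The image of $S$ in $V'^{*}\otimes\cO_{X}$ is zero or has slope at least $-\varepsilon$, so
\begin{equation}\label{quot}
\deg G_{V'}\leq\varepsilon(\dim V'-\rk G_{V'}).
\end{equation}

When $s=1$, we have $P=0$ and $G=\cO_{X}(d)$, as in \cite{Liu23}. In general $P$ may be nonzero and $G$ may be unstable. The next proposition shows that both defects are small.

\begin{proposition}\label{evaluation}
The sheaves $P$ and $G$ are rigid, hence locally free. Put $m_{0}=m-4/m$. Then all Harder--Narasimhan slopes of $G$ are at least $m_{0}$, and
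\begin{gather*}
\deg G-m_{0}\rk G\leq \frac{4s}{m},\qquad 0\leq-\deg P\leq\frac{4s}{m},\\
\rk P=O(s/m^{2}),\qquad \rk G=s+O(s/m^{2}).
\end{gather*}
\end{proposition}

\begin{proof}
The cone of $S\to\RHom(S,\cO_{X})^{*}\otimes\cO_{X}$ is rigid by \eqref{twist}. Since $\Ext^{2}(S,\cO_{X})=\HH^{0}(S)^{*}=0$, its cohomology sheaves are $G$ in degree $0$ and a sheaf $\widetilde{P}$ in degree $-1$, where
\[
0\longrightarrow\Ext^{1}(S,\cO_{X})^{*}\otimes\cO_{X}\longrightarrow\widetilde{P}\longrightarrow P\longrightarrow 0 .
\]
By Lemma \ref{Mukai}, $G$ and $\widetilde{P}$ are rigid. As $\HH^{0}(P)=0$, the same lemma shows that $P$ is rigid. Note also that
\[
\rk G=\dim V-r+\rk P\geq s+\rk P>0 .
\]

By Lemma \ref{rigid}, $G$ has a spherical quotient $B$ whose slope $\lambda$ is the minimal slope of $G$. Let $\rho=\rk B$. Since $B$ is globally generated and $\Hom(G,\cO_{X})=0$, we have $\lambda>0$. Choose $V'\subset V$ so that $V'^{*}$ is the image of $V^{*}$ in $\HH^{0}(B)$. Then $G_{V'}$ surjects onto $B$, and \eqref{quot} gives
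\[
\lambda\rho\leq\lambda\rk G_{V'}\leq\deg G_{V'}\leq\varepsilon\bigl(h^{0}(B)-\rho\bigr)
=\varepsilon\Bigl(n\rho\lambda^{2}+\frac{1}{\rho}+h^{1}(B)\Bigr).
\]
Here $1/\rho\leq\rho\min(\lambda,1)$, and $h^{1}(B)\leq\rho\min(\lambda,2)$ by Lemma \ref{h1}. Therefore
\[
nm<\frac{1}{\varepsilon}\leq n\lambda+\min(2,3/\lambda).
\]
This gives first $\lambda>m-2$, and then $\lambda>m-3/(m-2)\geq m_{0}$.

We have $\deg P\leq 0$ because $P\subset S$. The remaining estimates all follow from
\[
m_{0}(s+\rk P)\leq m_{0}\rk G\leq\deg G=sm+\deg P=m_{0}s+\frac{4s}{m}+\deg P .\qedhere
\]
\end{proof}

\subsection{The product map}

\begin{proposition}\label{product}
Let $V'\subset V$ have dimension $\ell$, and let $a\geq 1$. The kernel $\Lambda$ of the product map
\[
V'\otimes\HH^{1}(S(-a))\longrightarrow\HH^{1}(S^{*}\otimes S(-a))
\]
satisfies $\dim\Lambda=O\bigl(\ell s/(am)+\ell s/m^{2}\bigr)$.
\end{proposition}

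\begin{proof}
Let $I=S/P\subset V^{*}\otimes\cO_{X}$. By \eqref{PG}, the connecting map identifies $\HH^{0}(G(-a))$ with $\HH^{1}(I(-a))$. Let $U\subset\HH^{0}(G(-a))$ be the image of $\HH^{1}(S(-a))$. The kernel of $\HH^{1}(S(-a))\to U$ has dimension at most
\[
h^{1}(P(-a))\leq 2\rk P=O(s/m^{2}),
\]
by Lemmas \ref{rigid} and \ref{h1}. So it is enough to bound the image $\overline{\Lambda}$ of $\Lambda$ in $V'\otimes U$. Let $G_{a}\subset G$ be the step of the Harder--Narasimhan filtration that collects the slopes at least $m_{0}+a$, and put $U_{a}=U\cap\HH^{0}(G_{a}(-a))$.

\medskip\noindent
\textbf{Step 1}: $\dim\overline{\Lambda}=O(\ell/m^{2})\cdot\dim U_{a}$.

An element of $\overline{\Lambda}$ is a map $\varphi\colon V'^{*}\otimes\cO_{X}\to G(-a)$. Its composition with $S\to V'^{*}\otimes\cO_{X}$ lies in the kernel of the connecting map
\[
\HH^{0}(S^{*}\otimes G(-a))\longrightarrow\HH^{1}(S^{*}\otimes I(-a)).
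\]
This map is injective, since $\HH^{0}(S^{*}(-a))=0$. Hence $\varphi$ factors through $G_{V'}$. Every nonzero torsion-free quotient of $G_{V'}$ has slope at least $m_{0}$, while all slopes of $(G/G_{a})(-a)$ are less than $m_{0}$. So $\varphi$ takes values in $G_{a}(-a)$, that is, $\varphi\in V'\otimes U_{a}$.

Fix $\rk G_{V'}$ vectors of $V'^{*}$ that span $G_{V'}$ at the generic point. Since $G$ is torsion-free, $\varphi$ is determined by its values on these vectors. By \eqref{quot} we have $m_{0}\rk G_{V'}\leq\deg G_{V'}\leq\varepsilon\ell$, so $\rk G_{V'}=O(\ell/m^{2})$.

\medskip\noindent
\textbf{Step 2}: $\dim U_{a}=O(sm/a+s)$.

Let $V''\subset V^{*}$ be the preimage of $\HH^{0}(G_{a})$ under $V^{*}\to\HH^{0}(G)$. Choose a nonzero $f\in\HH^{0}(\cO_{X}(a))$. Then $fU_{a}\subset\HH^{0}(G_{a})$, and the connecting map $\HH^{0}(G)\to\HH^{1}(I)$ sends $fU_{a}$ into the image of $\HH^{1}(S)$. The kernel of this connecting map is the image of $V^{*}$. Hence
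\[
\dim U_{a}\leq\dim V''+h^{1}(S)=\dim V''+O(s/m^{2}).
\]

Let $S''\subset S$ be the preimage of $V''\otimes\cO_{X}$, so that $S''/P=\ker(V''\otimes\cO_{X}\to G_{a})$. All slopes of $G_{a}$ are positive, so its subsheaves have degree at most $\deg G_{a}$. Thus
\[
\rk S''\geq\dim V''-\rk G_{a},\qquad \deg S''\geq\deg P-\deg G_{a}.
\]
Stability of $S$ gives $\deg S''\leq-\varepsilon\rk S''$, and therefore
\[
\dim V''\leq\rk G_{a}+\frac{\deg G_{a}-\deg P}{\varepsilon}.
\]
By Proposition \ref{evaluation}, $-\deg P\leq 4s/m$ and
\[
a\rk G_{a}\leq\deg G_{a}-m_{0}\rk G_{a}\leq\deg G-m_{0}\rk G\leq\frac{4s}{m}.
\]
So $\rk G_{a}\leq 4s/(am)$ and $\deg G_{a}\leq 4s/a+4s/m$. Since $1/\varepsilon=O(m)$, this proves Step 2. The two steps together give the proposition.
\end{proof}

\section{Main results}\label{sec:main}

The purpose of this section is to prove the linear bound.

\begin{theorem}\label{main}
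There is a constant $C$ such that every exceptional bundle of rank $r$ and degree $d\neq 0$ on a Fano threefold of Picard rank one satisfies $r\leq C|d|$.
\end{theorem}

We keep Notation \ref{setup}.

\subsection{Syzygies}

\begin{definition}
A \emph{syzygy with values in} a coherent sheaf $\cC$ on $Y$ is a nonzero element of the kernel of $W\otimes\HH^{0}(\cC)\to\HH^{0}(E\otimes\cC)$. We always write it as $\sum_{i=1}^{\ell}b_{i}\otimes c_{i}$, where the $b_{i}$ are linearly independent and so are the $c_{i}$.
\end{definition}

\begin{proposition}\label{annihilate}
There is a positive number $\eta=O((\log m)/m)$ with the following property. Let $\sum_{i=1}^{\ell}b_{i}\otimes c_{i}$ be a syzygy with values in any sheaf $\cC$, and let $a$ be a multiple of $\iota$ with $0\leq a\leq 20m$. Then the subspace
\[
\sum_{i=1}^{\ell}c_{i}\cdot\HH^{1}(E(a))\subset\HH^{1}(E\otimes\cC(a))
\]
has dimension at most $\eta s\ell$.
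\end{proposition}

\begin{proof}
The $b_{i}$ and the $c_{i}$ define maps $E^{*}\to\cO_{Y}^{\oplus\ell}\to\cC$ whose composition is zero. So the subspace in question is a quotient of
\[
A_{a}=\coker\bigl(\HH^{1}(E\otimes E^{*}(a))\to\HH^{1}(E(a))^{\oplus\ell}\bigr).
\]
For $a\geq\iota$ there is a commutative diagram
\[
\begin{array}{ccccccc}
\HH^{1}(E\otimes E^{*}(a-\iota))&\to&\HH^{1}(E\otimes E^{*}(a))&\to&\HH^{1}(S^{*}\otimes S(a))&\to&0\\
\downarrow&&\downarrow&&\downarrow&&\\
\HH^{1}(E(a-\iota))^{\oplus\ell}&\to&\HH^{1}(E(a))^{\oplus\ell}&\to&\HH^{1}(S^{*}(a))^{\oplus\ell}&&
\end{array}
\]
with exact rows, where the surjectivity in the first row is Lemma \ref{ext2}. Hence $\dim A_{a}-\dim A_{a-\iota}$ is at most the dimension of the cokernel of the right vertical map. That map is Serre dual to the product map of Proposition \ref{product} for $V'=\langle b_{1},\dots,b_{\ell}\rangle$. Also $\dim A_{0}\leq\ell\,h^{1}(E)=O(\ell s/m^{2})$. Summing, we get
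\[
\dim A_{a}=O\Bigl(\ell s\sum_{1\leq k\leq 20m}\Bigl(\frac{1}{km}+\frac{1}{m^{2}}\Bigr)\Bigr)=O\Bigl(\ell s\,\frac{\log m}{m}\Bigr).\qedhere
\]
\end{proof}

Next we show that $E$ has a large amount of first cohomology, and a syzygy of moderate degree.

\begin{proposition}\label{lower}
For $m\leq k\leq 20m$ we have
\[
h^{1}(E(k))\geq\frac{n}{3\iota}sm^{3}-O(sm^{2}).
\]
Moreover there is a syzygy with values in $\cO_{Y}(\lfloor 4m\rfloor)$.
\end{proposition}

\begin{proof}
Throughout the proof $0\leq k\leq 20m$, and $x_{+}=\max(x,0)$. Let $K=\ker(W\otimes\cO_{Y}\to E)$, and put
\[
D(k)=\dim W\cdot h^{0}(\cO_{Y}(k))-\chi(E(k)).
\]
By Lemma \ref{basic}(3), $h^{0}(E(k))=\chi(E(k))+h^{1}(E(k))$. Hence
\begin{equation}\label{sum}
h^{0}(K(k))+h^{1}(E(k))\geq D(k).
\end{equation}

For $k<\iota$ we have $h^{0}(E(k))\leq h^{0}(S^{*}(k))=O(r)$ and $h^{1}(E(k))=O(r)$, so $D(k)=O(sm^{2})$. For $k\geq\iota$, Lemma \ref{basic}(2), \eqref{RR} and \eqref{rm} give
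\begin{align*}
D(k)-D(k-\iota)&=(r+s)(nk^{2}+2)-(r+s+2ndk+nrk^{2})+O(s)\\
&=ns(k-m)^{2}+O(s).
\end{align*}
Summing, we obtain
\begin{equation}\label{Dk}
D(k)=\frac{ns}{3\iota}\bigl((k-m)^{3}+m^{3}\bigr)+O(sm^{2}).
\end{equation}

The quotient $(W\otimes\cO_{Y})/K$ is torsion-free, so $K|_{X}$ embeds in $\ker(V\otimes\cO_{X}\to S^{*})=G^{*}$. By Proposition \ref{evaluation} and Lemma \ref{rigid}, $G^{*}$ is filtered by spherical bundles of slopes at most $-m_{0}$. A stable bundle of negative slope has no sections, so Lemma \ref{h1} gives
\[
h^{0}(K(k))-h^{0}(K(k-\iota))\leq\rk G\cdot\bigl(n(k-m_{0})_{+}^{2}+4\bigr)=ns(k-m)_{+}^{2}+O(s).
\]
Negative twists of $K$ have no sections, so
\[
h^{0}(K(k))\leq\frac{ns}{3\iota}(k-m)_{+}^{3}+O(sm^{2}).
\]
Together with \eqref{sum} and \eqref{Dk}, this proves the first assertion.

For $k=\lfloor 4m\rfloor$, formula \eqref{Dk} and Lemma \ref{basic}(3) give
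\[
D(k)=\frac{28n}{3\iota}sm^{3}+O(sm^{2}),\qquad h^{1}(E(k))\leq\frac{24n}{3\iota}sm^{3}+O(sm^{2}).
\]
So $\HH^{0}(K(k))\neq 0$ by \eqref{sum}.
\end{proof}

\subsection{Restriction to a curve}
Let $j$ be minimal such that there is a syzygy with values in $\cO_{Y}(j)$, and fix one such syzygy. Then $1\leq j\leq 4m$. By minimality its coefficients $c_{i}$ do not all vanish on a divisor. So we can choose linear combinations $f,g$ of the $c_{i}$ which cut out a complete intersection curve $\Gamma\subset Y$, possibly reducible or nonreduced. By the Koszul resolution of $\cO_{\Gamma}$ and Lemma \ref{basic}(3), for $k\geq 2j$ we have $\HH^{1}(\cO_{\Gamma}(k))=0$ and an exact sequence
\begin{equation}\label{koszul}
\HH^{1}(E(k-j))^{\oplus 2}\xrightarrow{\ (f,g)\ }\HH^{1}(E(k))\longrightarrow\HH^{1}(E|_{\Gamma}(k))\longrightarrow 0 .
\end{equation}
Proposition \ref{annihilate} controls the image of the first map. It remains to control the last term. Let $a$ be the multiple of $\iota$ with $8m\leq a<8m+\iota$. Note that $a\geq 2j$.

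\begin{proposition}\label{curve}
Let $b\geq 10m$ be an integer, and let $\cC$ be a quotient of $\cO_{\Gamma}(b)$. Then
\begin{equation}\label{curvebound}
h^{1}(E\otimes\cC(a))\leq\eta s\,\chi(\cC(a)).
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta$ be the multiplicity of $\cC$, so that $\chi(\cC(k))=\chi(\cC)+k\delta$. Since $\HH^{1}$ is right exact on sheaves of dimension at most one, $\HH^{1}(\cC(k))=0$ for $k\geq 2j-b$. In particular
\begin{equation}\label{chi}
h^{0}(\cC)=\chi(\cC)\geq(b-2j)\delta\geq 2m\delta .
\end{equation}
We will use that twisting by a nonnegative multiple of $\iota$ does not decrease $h^{0}$ of a coherent sheaf. This holds because $\cO_{Y}(\iota)$ is globally generated.

\medskip\noindent
\textbf{Step 1}: If $k\geq 0$ is a multiple of $\iota$, then
\begin{equation}\label{rate}
h^{1}(E\otimes\cC)\leq h^{1}(E\otimes\cC(k))+kq\delta,\quad\text{where } q=\rk P+\dim V/W=O(s/m^{2}).
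\end{equation}

Let $Q=\coker(W\otimes\cO_{Y}\to E)$. As $\HH^{1}(\cC(k))=0$, we have $\HH^{1}(E\otimes\cC(k))=\HH^{1}(Q\otimes\cC(k))$ for all $k\geq 0$. Since $G$ is locally free, the map $V\otimes\cO_{X}\to S^{*}$ has corank $\rk P$ at every point of $X$. So the fibers of $Q$ along $X$ have dimension at most $q$. Every component of $\Gamma$ meets the ample divisor $X$, so $Q$ is generated by $q$ elements at each generic point of $\Gamma$. Thus $Q\otimes\cC$ has multiplicity at most $q\delta$. Now \eqref{rate} follows by writing $h^{1}=h^{0}-\chi$ for $Q\otimes\cC$ and $Q\otimes\cC(k)$.

\medskip
We prove \eqref{curvebound} by induction on $\delta$, for all $b\geq 10m$ at once. The case $\delta=0$ is trivial. Dividing $\cC$ by a zero-dimensional subsheaf preserves the left side and does not increase the right side. So we may assume that $\cC$ is pure of dimension one.

\medskip\noindent
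\textbf{Step 2}: If there is a syzygy with values in $\cC$, then \eqref{curvebound} holds.

Let $\cD\subset\cC$ be the subsheaf generated by its $\ell$ coefficients. The syzygy has values in $\cD$, and $\cD$ is a quotient of $\cO_{\Gamma}^{\oplus\ell}$. Hence $\HH^{1}(\cD(a))=0$, and by \eqref{koszul} the map $\HH^{1}(E(a))^{\oplus\ell}\to\HH^{1}(E\otimes\cD(a))$ is surjective. Proposition \ref{annihilate} gives
\[
h^{1}(E\otimes\cD(a))\leq\eta s\ell\leq\eta s\,h^{0}(\cD)\leq\eta s\,\chi(\cD(a)).
\]
Since $\cC$ is pure and $\cD\neq 0$, the quotient $\cC/\cD$ has multiplicity less than $\delta$. It satisfies \eqref{curvebound} by induction, and adding the two inequalities proves \eqref{curvebound} for $\cC$. The same argument applies to every positive twist of $\cC$.

\medskip\noindent
\textbf{Step 3}: There is a syzygy with values in $\cC$.

Consider the twists $\cC'=\cC(k\iota)$ with $k\geq 0$. If there is no syzygy with values in $\cC'$, then $\dim W\cdot h^{0}(\cC')\leq h^{0}(E\otimes\cC')$. As $\chi(E\otimes\cC')=r\chi(\cC')+d\delta$, this means
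\begin{equation}\label{nosyz}
(\dim W-r)\chi(\cC')\leq d\delta+h^{1}(E\otimes\cC').
\end{equation}
Since $\dim W>r$, this inequality fails for $k\gg 0$.

Suppose there is no syzygy with values in $\cC$. Then we can choose $\cC'$ so that there is none with values in $\cC'$, but there is one with values in $\cC'(\iota)$. Combining \eqref{nosyz}, Step 1 for $\cC'$ and Step 2 for $\cC'(\iota)$, we obtain
\[
(\dim W-r)\chi(\cC')\leq sm\delta+\eta s\bigl(\chi(\cC')+(a+\iota)\delta\bigr)+(a+\iota)q\delta .
\]
By \eqref{chi} applied to $\cC'$, we have $0<\delta\leq\chi(\cC')/(2m)$. Divide by $s\chi(\cC')$ and use Lemma \ref{basic}(2). The result is
\[
1\leq\frac{1}{2}+O(\eta)+O(1/m^{2}),
\]
which is false for large $m$. This proves Step 3 and completes the induction.
\end{proof}

We can now compare the two estimates.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{deform} we may assume $\Pic(X)=\mathbb{Z}H$, and by dualizing we may assume $d>0$. There are finitely many pairs $(n,\iota)$. So by \eqref{rm} it suffices to bound $m$ in terms of $(n,\iota)$, and we may assume that $m$ is large as in Notation \ref{setup}.

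Let $b$ be the integer with $10m\leq b<10m+\iota$ and $b\equiv j\pmod{\iota}$, and put $k=a+b$. Then $18m\leq k\leq 20m$, and $k-j$ is a positive multiple of $\iota$. The syzygy that defines $\Gamma$ has at most $h^{0}(\cO_{Y}(j))$ terms. So \eqref{koszul} and Propositions \ref{annihilate} and \ref{curve} give
\[
h^{1}(E(k))\leq\eta s\bigl(h^{0}(\cO_{Y}(j))+\chi(\cO_{\Gamma}(k))\bigr)=O(\eta sm^{3})=O(sm^{2}\log m).
\]
Comparing with Proposition \ref{lower}, we find $m=O(\log m)$. Hence $m$ is bounded.
\end{proof}

\begin{remark}\label{optimal}
The bound $C|d|$ cannot be replaced by $o(|d|)$. Suppose that $\iota\geq 2$ and that $|H|$ is base point free, as on $\PP^{3}$ or a cubic threefold. Pullback along $Y\to\PP^{n+1}$ preserves all Ext groups among $\cO(-1)$ and $\cO$, so it is fully faithful on the subcategory they generate. The successive right mutations of this pair on $\PP^{n+1}$ are vector bundles \cite{GR87}, with unbounded degrees and with slopes in $(0,1)$. Their pullbacks are exceptional.

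The hypothesis on the Picard rank is also needed. On $\PP^{1}\times\PP^{2}$, let $L=\cO(1,k)$ with $k\geq 1$. Then $(\cO,L)$ is an exceptional pair. Its mutation $\ker(\HH^{0}(L)\otimes\cO\to L)$ is an exceptional bundle of rank $(k+1)(k+2)-1$, while its first Chern class is linear in $k$.
\end{remark}

\section{Maximal possible ranks}\label{sec:max}

When the rank is $nd^{2}+1$ no estimates are needed. We identify the restriction to $X$ as in \cite{Liu23}, and then lift its sections by the vanishing argument used in \cite[Theorem 1.2]{Pol11}.

\begin{theorem}\label{maxrank}
Let $Y$ be a Fano threefold of Picard rank one. Let $d\neq 0$, and assume that $n\geq 2$ or $|d|\geq 3$. Then $Y$ carries an exceptional bundle of rank $nd^{2}+1$ and degree $d$ if and only if $|d|<\iota$.
\end{theorem}

\begin{proof}
By dualizing we may assume $d>0$. Suppose first that $d<\iota$. Since $n=1$ forces $\iota\leq 2$, our hypothesis gives $n\geq 2$. So $Y$ is $\PP^{3}$, a quadric, or a del Pezzo threefold with $H^{3}\geq 2$, and $|H|$ is base point free \cite{IP99}. The pair $(\cO_{Y}(-d),\cO_{Y})$ is exceptional, and $h^{0}(\cO_{Y}(d))=nd^{2}+2$. Its mutation
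\[
\coker\bigl(\cO_{Y}(-d)\to\HH^{0}(\cO_{Y}(d))^{*}\otimes\cO_{Y}\bigr)
\]
is the required bundle.

Conversely, let $E$ be exceptional of rank $r=nd^{2}+1$ and degree $d$. By Lemma \ref{deform} we may assume $\Pic(X)=\mathbb{Z}H$. The bundle
\[
M=\ker\bigl(\HH^{0}(\cO_{X}(d))\otimes\cO_{X}\to\cO_{X}(d)\bigr)
\]
is simple and rigid by \eqref{twist}. It has the same Chern character as $E^{*}|_{X}$, so $E^{*}|_{X}\cong M$ by Lemma \ref{spherical}. For $k\geq 0$, the group $\HH^{1}(E|_{X}(-k))^{*}=\HH^{1}(M(k))$ is the cokernel of
\[
\HH^{0}(\cO_{X}(d))\otimes\HH^{0}(\cO_{X}(k))\longrightarrow\HH^{0}(\cO_{X}(d+k)).
\]
This map is surjective. Indeed, by \cite{SD74} the section ring of $H$ is generated in degree one if $n\geq 2$. If $n=1$, it is $\mathbb{C}[x_{0},x_{1},x_{2},y]/(y^{2}-f_{6})$ with $\deg y=3$, and we assumed $d\geq 3$.

Now \eqref{restrict} and Proposition \ref{uniform} give $\HH^{1}(E(-\iota))=0$. Hence $\HH^{0}(E)=\HH^{0}(M^{*})$ has dimension $r+1$ and generates $E$ along $X$. The cokernel $Q$ of $\cO_{Y}^{\oplus(r+1)}\to E$ therefore has finite support. The kernel is reflexive of rank one and degree $-d$, so it is $\cO_{Y}(-d)$. The image $E_{0}$ thus has depth at least two at every closed point, and $\Ext^{1}(Q,E_{0})=0$. Since $E$ is torsion-free, $Q=0$. We obtain an exact sequence
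\[
0\longrightarrow\cO_{Y}(-d)\longrightarrow\cO_{Y}^{\oplus(r+1)}\longrightarrow E\longrightarrow 0,
\]
so $\HH^{2}(E)\cong\HH^{3}(\cO_{Y}(-d))\cong\HH^{0}(\cO_{Y}(d-\iota))^{*}$. As $\mu(E)<1$, Lemma \ref{section} shows that this group vanishes. Hence $d<\iota$.
\end{proof}

\end{document}
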